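\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\usepackage[textwidth=16.5cm,textheight=21cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{corx}{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem*{conjecture*}{Conjectures}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tes}{\mathrm{Tes}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On Parameter Rays at Parabolic Polynomials\\ with Periodic Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
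We study the parabolic parameters of the curve $\cS_p$ of cubic polynomials with a critical point of period $p$. We determine which rational parameter rays land at such a parameter, and how the orbit portrait changes across each of them. It follows that at most four of these rays land together, and that a ray leaves the portrait unchanged exactly when it lands alone. Both statements were conjectured by Bonifant and Milnor. We also count the parabolic parameters. The landing theorem holds in every degree $d$, for one-parameter families with $d-2$ periodic critical points, with the bound $2d-2$.
\end{abstract}

\section{Introduction}

Much of the combinatorial theory of the Mandelbrot set rests on one theorem of Douady and Hubbard \cite{DH}: apart from the cusp $1/4$, each parabolic parameter is the landing point of exactly two rational parameter rays, whose angles can be read off in its dynamical plane. In degree three, the natural counterparts of the quadratic family are Milnor's curves $\cS_p$, on which one critical point is periodic and the other is free. They are smooth \cite{M3} and connected \cite{AK}, and their bounded hyperbolic components are Jordan domains \cite{Ro,Wa}. However, their genus and their number of ends grow quickly with $p$. Two rays with a common landing point need not separate the curve, so the wake arguments of the quadratic theory break down. This paper proves the analogue of the Douady--Hubbard theorem on every $\cS_p$, and with it two conjectures of Bonifant and Milnor.

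To be specific, put
\[
f_{a,b}(z)=z^3-3a^2z+b,\qquad \cS_p=\{(a,b)\in\C^2;\ a\text{ has exact period }p\text{ under }f_{a,b}\}.
\]
When the free critical point $-a$ escapes, the co-critical point $2a$ has an external angle $\theta$. The \emph{parameter rays} are the curves along which $\theta$ is constant. The angle $\theta$ is \emph{co-periodic}, of co-period $q$, if $3\theta$ has period $q$ under tripling while $\theta$ is not periodic. By the Landing Theorem of \cite[\S2]{BM}, a rational parameter ray lands at a parabolic map if its angle is co-periodic, and at a Misiurewicz map otherwise.

The rays of co-period $q$ are the \emph{edges} of a tessellation $\Tes_q$ of $\cS_p$, and their landing points are its \emph{parabolic vertices}. The \emph{portrait} of a map is the equivalence relation recording which dynamical rays of period $q$ land together. It is constant on each face of $\Tes_q$ \cite[\S3]{BM}. An edge is \emph{inactive} if the portraits on its two sides are equal, \emph{primary} if one strictly contains the other, and \emph{secondary} otherwise.

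\begin{conjecture*}[Bonifant--Milnor {\cite[\S1]{BM}}]\leavevmode
\begin{enumerate}
\item[(a)] At most four edges land at a parabolic vertex.
\item[(b)] An edge is inactive if and only if no other edge has the same landing point.
\end{enumerate}
\end{conjecture*}

Their count of the parabolic vertices is also left conjectural. We settle these questions by describing the neighborhood of a parabolic parameter. The degree plays no role in that description, so we use the following setting.

\begin{definition*}
A \textbf{periodic slice} of degree $d\ge2$ is a holomorphic family of monic centered polynomials $f_s$, over a Riemann surface, with holomorphically marked critical points $c_s,a_{1,s},\dots,a_{d-2,s}$. We require that $s\mapsto(f_s,c_s)$ be locally injective, and that $f_s^p(a_{i,s})=a_{i,s}$ for some $p\ge 1$ and all $i,s$.
\end{definition*}

Write $w_s=f_s(c_s)$ for the free critical value, and $\cR(t)$ for the set of $s$ such that $w_s$ lies on the external ray of angle $t$. The curve $\cS_p$ is a periodic slice, in which $\cR(t)$ is the union of the parameter rays with $3\theta=t$.

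Suppose that $f_{s_0}$ has a parabolic cycle of period $k$, whose multiplier is a root of unity of order $n\geq1$. The \emph{ray period} is $q=nk$. The free critical value lies in a periodic component $U$ of the parabolic basin. Let $x\in\partial U$ be its parabolic point, and $\Theta$ the set of angles of the rays landing at $x$. If these angles belong to $r$ different cycles, then $\#\Theta=nr$. Number them $t_1,\dots,t_{nr}$ counterclockwise, so that $U$ lies between $t_{nr}$ and $t_1$, and put
\[
T=\{t_1,\dots,t_r\}\cup\{t_{nr-r+1},\dots,t_{nr}\}.
\]

\begin{definition*}
For $0\le b\le r$, let $\Pi_b$ be the partition of $\Theta$ into the $n$ blocks $\{t_{jr+1},\dots,t_{jr+b}\}$, $0\le j<n$, and the set of all remaining angles. Define $\Pi_{nr-b}$ in the same way from the blocks $\{t_{jr-b+1},\dots,t_{jr}\}$, $1\le j\le n$. Empty classes are discarded.
\end{definition*}

When an index receives two definitions, they agree. The only coincidences between different indices are $\Pi_0=\Pi_{nr}=\{\Theta\}$ and $\Pi_r=\Pi_{nr-r}$.

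\begin{mainthm}
Let $s_0$ be a parabolic parameter in a periodic slice of degree $d$.
\begin{enumerate}
\item For a periodic angle $t$, the set $\cR(t)$ accumulates at $s_0$ if and only if $t\in T$. In that case it coincides near $s_0$ with a single arc landing at $s_0$.
\item These arcs surround $s_0$ in the cyclic order of their angles. In the sectors between them, all dynamical rays with angles in $\Theta$ land. When $\cR(t_i)$ is crossed counterclockwise, the partition of $\Theta$ by landing points changes from $\Pi_{i-1}$ to $\Pi_i$.
\item The number of arcs is $r\le d$ if $n=1$, and $2r\le 2d-2$ if $n\ge2$.
\end{enumerate}
\end{mainthm}

For instance, writing $i$ for $t_i$, one turn around $s_0$ gives
\[
\begin{array}{ll}
123\ \to\ 1|23\ \to\ 12|3\ \to\ 123&\quad\text{if }(n,r)=(1,3),\\[2pt]
1234\ \to\ 1|3|24\ \to\ 12|34\ \to\ 13|2|4\ \to\ 1234&\quad\text{if }(n,r)=(2,2).
\end{array}
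\]
Rays of irrational angle are not edges of any tessellation, and we make no claim about them.

For $d=2$ the Main Theorem is that of \cite{DH}, with later proofs by Milnor \cite{M1} and Schleicher \cite{Sc}. Unicritical polynomials are treated in \cite{EMS}, and rays in the plane $\cS_1$ are studied by Roesch \cite{Ro}. For general $p$, the examples in \cite{BM} have one, two, three or four edges at a vertex. Our theorem shows that nothing else occurs.

\begin{corx}\label{cor.BM}
Conjectures (a) and (b) hold for all $p$ and $q$. More precisely, every parabolic map in $\cS_p$ of ray period $q$ is a vertex of $\Tes_q$. It is the landing point of one, two or three edges if its multiplier is $1$, and of two or four edges otherwise. An edge that lands alone is inactive. At every other vertex, exactly two edges are primary and the rest are secondary.
\end{corx}

A hyperbolic component of $\cS_p$ has \emph{type D and period $q$} if $-a$ is attracted to a cycle of period $q$ other than the orbit of $a$. Its \emph{root} is the limit point obtained as the multiplier of that cycle increases to $1$ through real values. Let $d_p=\sum_{j\mid p}\mu(p/j)3^{j-1}$, where $\mu$ is the M\"obius function, and let $e_p$ be the number of points of $\cS_p$ at which $-a$ belongs to the orbit of $a$.

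\begin{corx}\label{cor.count}
Taking roots is a bijection from the type D components of period $q$ to the parabolic vertices of $\Tes_q$. The number of these vertices is $3d_pd_q$ if $q\ne p$, and $3d_p^2-e_p$ if $q=p$. If $q\notin\{1,p\}$, then $\Tes_q$ has as many inactive edges as secondary edges.
\end{corx}

\paragraph{Strategy of the proof.}
Our model is Zhang's proof \cite[\S3]{Zh} that exactly four rational rays land at each double parabolic parameter of the slice $Per_1(\lambda)$, for $\lambda$ a root of unity. He avoids parabolic implosion by bounding the number of rays from both sides. Rays are forced to exist because the portrait cannot change away from them, and further rays are excluded by rigidity and counting. His count is global, and is transported from $Per_1(0)$ by pinching. No such reference slice is available here, so we make each step local. There are three difficulties.
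\begin{itemize}
\item After perturbation, a ray with angle in $\Theta$ might land far from $x$. We show that it must land at one of the $n+1$ periodic points into which $x$ splits. The rescaling argument used for this comes from the study of limits of rays by Petersen and Zakeri \cite{PZ}.
\item Many parameter rays have the same angle, and several of them might land at $s_0$. We exclude this by the pullback argument of Thurston and Sullivan.
\item The angles in $\Theta\setminus T$ have to be ruled out. As in the quadratic family \cite{Sc}, crossing a parameter ray changes one symbol in an itinerary. Counting symbols on the $n+1$ periodic points then identifies both $T$ and the portraits.
\end{itemize}

\paragraph{Outline of the paper.}
Section \ref{sec.prep} collects the classical facts that we use. Section \ref{sec.dyn} controls the dynamical rays of maps close to $f_{s_0}$. Section \ref{sec.par} proves the Main Theorem, and Section \ref{sec.glob} proves the two corollaries. The pullback argument is recalled in the appendix.

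\section{Preparations}\label{sec.prep}

\subsection{External rays}

Let $K_s$ be the filled Julia set of $f_s$ and $g_s$ its Green function, which is continuous in $(s,z)$. Put $\eta_s=g_s(c_s)$. The B\"ottcher coordinate $\phi_s(z)=z+O(1/z)$ maps $\{g_s>\eta_s\}$ conformally onto $\{|z|>e^{\eta_s}\}$. For $t\in\mathbb R/\mathbb Z$ and $\Re\zeta>\eta_s$, define $\psi_{s,t}(\zeta)=\phi_s^{-1}(e^{\zeta+2\pi it})$. Then
\begin{equation}\label{eq.psi}
g_s(\psi_{s,t}(\zeta))=\Re\zeta,\qquad f_s(\psi_{s,t}(\zeta))=\psi_{s,dt}(d\zeta).
\end{equation}
The ray $R_s(t)$ is the maximal gradient line of $g_s$ containing $\psi_{s,t}((\eta_s,\infty))$. It is \emph{smooth} if it takes every positive potential. Otherwise it ends at $c_s$ or at an iterated preimage of $c_s$.

On the escape locus $\cE=\{s;\ \eta_s>0\}$, the function $\Phi(s)=\phi_s(w_s)$ is holomorphic and $\log|\Phi(s)|=d\eta_s$. We measure $\arg\Phi$ in turns, so that $\cR(t)=\{\arg\Phi=t\}$. For $s\in\cE$, exactly two rays end at $c_s$. We call their angles the \emph{critical angles}. Together with $c_s$, these rays form a curve $\Gamma_s$ which separates the plane and avoids $K_s$. It is the component through $c_s$ of the preimage of the ray segment from $w_s$ to $\infty$. Hence $\Gamma_s$ and the critical angles depend continuously on $s\in\cE$.

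\begin{theorem}[{\cite{DH}, \cite[Appendices A, B]{GM}}]\label{thm.stable}
A smooth ray of period $q$ lands at a fixed point of $f_s^q$, which is repelling or has multiplier $1$. In the repelling case, the ray stays smooth for nearby parameters, it lands at the holomorphic continuation of that point, and its closure moves continuously.
\end{theorem}

The stability statement also holds, with the same proof, for a periodic internal ray of a superattracting basin that lands at a repelling point.

\begin{theorem}[Kiwi {\cite[\S3]{Ki}}]\label{thm.kiwi}
For a polynomial of degree $d$, the periodic rays landing on a given periodic orbit form at most $d$ cycles. If they form exactly $d$ cycles, then the rays have the same period as the orbit.
\end{theorem}

\subsection{The parabolic map}\label{subsec.parabolic}

From now on we use a local parameter with $s_0=0$. The critical points $a_{i,0}$ are periodic, so $c_0$ is simple and is the only critical point in a parabolic basin. Hence $f_0$ has exactly one cycle of petals, and its other non-repelling cycles are the orbits of the $a_{i,0}$. The following consequences are classical \cite{DH,M2}.
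\begin{itemize}
\item The Julia set is connected and locally connected. The bounded Fatou components are Jordan domains, and the closures of two of them share at most one point.
\item Each point of the parabolic cycle has $n$ immediate basins. On the closure of each, $f_0^q$ is conjugate to $z\mapsto(3z^2+1)/(z^2+3)$ on $\overline{\mathbb D}$.
\item The set $\Theta$ is finite and non-empty, and its angles have exact period $q$.
\end{itemize}
Multiplication by $d^k$ permutes $\Theta$ and preserves its cyclic order. Thus $d^kt_l=t_{\sigma(l)}$, where $\sigma$ is a translation of order $n$ of $\mathbb Z/nr\mathbb Z$. The orbits of $\sigma$ are the residue classes modulo $r$.

For $y$ in the parabolic cycle, let $X(y)$ be the union of the closures of its $n$ immediate basins.

\begin{lemma}\label{lem.flower}
The sets $X(y)$ are pairwise disjoint full continua, and $y$ is the only fixed point of $f_0^q$ in $X(y)$.
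\end{lemma}

\begin{proof}
The Blaschke product above fixes only the point $1$, which gives the last claim. If the closures of two immediate basins meet, their unique common point is fixed by $f_0^q$, so it is the parabolic point of both. Hence the $X(y)$ are disjoint, and each is a union of closed Jordan disks joined at one point.
\end{proof}

Let $\dot U$ be the periodic Fatou component containing $c_0$, so that $f_0(\dot U)=U$. The point $x$ has two preimages on $\partial\dot U$: a periodic one $\dot x$, and a non-periodic one $x'$. For $t\in\Theta$, let $\dot t$ and $t'$ be the preimages of $t$ whose rays land at $\dot x$ and $x'$ respectively. The angle $\dot t$ is periodic. Since $f_0$ is conformal near $\dot x$, the component $\dot U$ lies between the rays of angles $\dot t_{nr}$ and $\dot t_1$. So does the point $x'$. Therefore, for every $i$,
\begin{equation}\label{eq.order}
\dot t_1,\ \dot t_2,\ \dots,\ \dot t_{nr},\ t_i'\quad\text{are distinct and in counterclockwise order.}
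\end{equation}

\begin{lemma}\label{lem.split}
For $s\neq0$ close to $0$, no fixed point of $f_s^q$ has multiplier $1$. The set $P_s$ of fixed points of $f_s^q$ near $x$ has $n+1$ elements. They form two cycles of $f_s^k$, of lengths $1$ and $n$.
\end{lemma}

\begin{proof}
Consider the critically marked monic centered polynomials with $f^p(a_i)=a_i$ for all $i$, together with a point $z$ satisfying $f^q(z)=z$ and $(f^q)'(z)=1$. They form an affine algebraic set. For each of them the remaining critical point lies in a parabolic basin, so the Julia set is connected. The connectedness locus is compact \cite{BH}, so this algebraic set is bounded, hence finite. This proves the first claim.

The point $x$ has multiplicity $n+1$ as a fixed point of $f_0^q$, so $\#P_s=n+1$. For $0<j<n$ it is a simple fixed point of $f_0^{jk}$. So if $n\ge2$, one point of $P_s$ is fixed by $f_s^k$ and the others have period $n$. If $n=1$, both points are fixed.
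\end{proof}

\section{Dynamical rays near a parabolic map}\label{sec.dyn}

In this section we show that the rays with angles in $\Theta$ stay close to their original position together with $X(x)$. We use this to locate both the critical angles and the landing points.

\subsection{Limits of invariant arcs}

\begin{lemma}\label{lem.limit}
Suppose that $R_0(t)$ lands at a point $y$ of the parabolic cycle. Let $\Sigma$ be an open sector with vertex $0$ in the right half-plane, and let $u\in\Sigma$ with $\Re u=1$. Let $s_m\to0$ and $0<h_m\to0$. Suppose that
\[
\psi_m:\Sigma\cap\{\Re\zeta>h_m/2\}\longrightarrow\C\setminus K_{s_m}
\]
is holomorphic and equals $\psi_{s_m,t}$ for large $\Re\zeta$. Then every Hausdorff limit $L$ of the arcs $\psi_m([h_m,1]\,u)$ is contained in $X(y)\cup\gamma$, where $\gamma=\psi_{0,t}((0,1]\,u)$.
\end{lemma}

\begin{proof}
By \eqref{eq.psi} and analytic continuation,
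\[
g_{s_m}(\psi_m(\zeta))=\Re\zeta,\qquad f_{s_m}^q(\psi_m(\zeta))=\psi_m(d^q\zeta).
\]
Since $\eta_{s_m}\to0$, we also have $\psi_m\to\psi_{0,t}$ locally uniformly on $\Sigma$. The curve $\gamma$ lands at $y$, because the Julia set of $f_0$ is locally connected.

Let $z\in L\setminus\gamma$. Then $z=\lim\psi_m(h_m'u)$, where $h_m'\ge h_m$ and $h_m'\to0$. The maps $\xi\mapsto\psi_m(h_m'\xi)$ are all defined on $\Sigma'=\Sigma\cap\{\Re\xi>1/2\}$. Their values have potential $h_m'\Re\xi$, so they are locally uniformly bounded. A subsequence converges to a holomorphic map
\[
\psi:\Sigma'\longrightarrow K_0,\qquad \psi(u)=z,\qquad f_0^q(\psi(\xi))=\psi(d^q\xi).
\]
If $\psi$ is constant, then $z$ is fixed by $f_0^q$. If not, its image is open and connected, so it lies in a bounded Fatou component invariant under $f_0^q$. This component is not attracting: otherwise a fixed neighborhood of $z$ would lie in $K_{s_m}$ for large $m$, whereas the points $\psi_m(h'_mu)$ escape. It is therefore an immediate parabolic basin.

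Thus $L$ lies in the union of $\gamma$, the sets $X(\tilde y)$ for $\tilde y$ in the parabolic cycle, and the fixed points of $f_0^q$. By Lemma \ref{lem.flower}, this is a finite disjoint union of compact sets, one of which is $X(y)\cup\gamma$. Since $L$ is connected and meets $\gamma$, it lies in that one.
\end{proof}

\subsection{The critical angles}

\begin{proposition}\label{prop.critical}
Let $t$ be a periodic angle such that $\cR(t)$ accumulates at $0$. Then $t\in\Theta$. For $s\in\cR(t)$ close to $0$, the critical angles are $\dot t$ and $t'$.
\end{proposition}

\begin{proof}
Let $s_m\in\cR(t)$ tend to $0$, and let $y$ be the landing point of $R_0(t)$. If $y$ were repelling, Theorem \ref{thm.stable} would put $w_0$ on the closure of $R_0(t)$, although $w_0\in U$. So $y$ is parabolic. Apply Lemma \ref{lem.limit} with $u=1$, $\psi_m=\psi_{s_m,t}$ and $h_m=d\eta_{s_m}$. The arcs end at $w_{s_m}$, so $w_0\in X(y)$. Hence $y=x$ and $t\in\Theta$.

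The critical angles of $s_m$ are preimages of $t$. After passing to a subsequence, they form a constant pair $\{\alpha,\beta\}$, and it suffices to identify this pair. Let $L_1$ be a Hausdorff limit of the arcs $\Gamma_{s_m}\cap\{g_{s_m}\le1/d\}$. It is connected, contains $c_0$, and meets $R_0(\alpha)$ and $R_0(\beta)$. By Lemma \ref{lem.limit}, $f_0(L_1)\subset X(x)\cup R_0(t)$.

The full continuum $X(x)$ has a Jordan neighborhood whose only critical value is $w_0$. The component of its preimage containing $c_0$ has degree $2$, so the only preimages of $x$ in it are $\dot x$ and $x'$. Consequently, the component of $f_0^{-1}(X(x)\cup R_0(t))$ through $c_0$ meets just two rays, $R_0(\dot t)$ and $R_0(t')$. Thus $\{\alpha,\beta\}=\{\dot t,t'\}$.
\end{proof}

\subsection{The landing points}

\begin{proposition}\label{prop.land}
Let $t\in\Theta$. Suppose that $s\ne0$ is close to $0$ and belongs to none of the sets $\cR(d^jt)$. Then $R_s(t)$ is smooth and lands at a repelling point $z_t(s)\in P_s$, which depends holomorphically on $s$.
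\end{proposition}

\begin{proof}
The ray may pass very close to $c_s$, so Lemma \ref{lem.limit} does not apply to it directly. We tilt it away from the critical point. Let $\Sigma^\pm=\{0<\pm\arg\zeta<\pi/4\}$.

\medskip\noindent\textbf{Step 1.} \emph{The map $\psi_{s,t}$ continues, as a locally univalent map into $\C\setminus K_s$, to an open sector $\Sigma_s$ containing $(0,\infty)$ and one of $\Sigma^\pm$.}

This is clear if $\eta_s=0$. Otherwise, consider the equation $\psi_{s,d^jt}(\zeta)=w_s$, with $j\in\mathbb Z/q\mathbb Z$ and $|\arg\zeta|<\pi/4$. It forces $|\Im\zeta|<\Re\zeta=d\eta_s$. Since $\eta_s$ is small, there is at most one solution $(j,\zeta)$, and by hypothesis $\zeta$ is not real. So we can choose $\Sigma_s\subset\{|\arg\zeta|<\pi/4\}$ avoiding this solution.

Suppose that the $q$ maps $\psi_{s,d^jt}$ have been continued to $\Sigma_s\cap\{\Re\zeta>h\}$, where $h\le\eta_s$. By \eqref{eq.psi} and the choice of $\Sigma_s$, they omit $w_s$. They omit the other critical values too, since those lie in $K_s$. Hence $\zeta\mapsto\psi_{s,d^{j+1}t}(d\zeta)$ lifts through $f_s$ on the convex set $\Sigma_s\cap\{\Re\zeta>h/d\}$, and one such lift continues $\psi_{s,d^jt}$. Step 1 follows by induction.

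\medskip\noindent\textbf{Step 2.} \emph{The ray lands in $P_s$.}

By Step 1, $R_s(t)=\psi_{s,t}((0,\infty))$ is smooth. By Theorem \ref{thm.stable} and Lemma \ref{lem.split}, it lands at a repelling fixed point $z_t(s)$ of $f_s^q$, holomorphic in $s$. The map $\psi_{s,t}$ is bounded near the vertex of $\Sigma_s$. By Lindel\"of's theorem, it tends to $z_t(s)$ along every half-line in $\Sigma_s$ ending at the vertex.

Take a sequence $s_m\to0$ of parameters as in the statement. We may assume that the same sector $\Sigma\in\{\Sigma^+,\Sigma^-\}$ lies in every $\Sigma_{s_m}$. Fix $u\in\Sigma$ with $\Re u=1$, and choose $h_m\to0$ with $|\psi_{s_m,t}(h_mu)-z_t(s_m)|\to0$. By Lemma \ref{lem.limit}, every limit of $z_t(s_m)$ lies in $X(x)$. It is fixed by $f_0^q$, so it equals $x$ by Lemma \ref{lem.flower}. Hence $z_t(s)\in P_s$ for $s$ close to $0$.
\end{proof}

\section{Passing to the parameter curve}\label{sec.par}

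We first bound the set of parameter rays from above: at most one for each angle, and only for angles in $T$. We then show that all of these occur.

\subsection{At most one ray for each angle}

\begin{proposition}\label{prop.rigid}
Let $s,\tilde s\in\cE$ be close to $0$. If $\Phi(s)=\Phi(\tilde s)$ and the two maps have the same critical angles, then $s=\tilde s$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A graph that persists near $0$.}

Let $A_0$ be the union of the superattracting cycles of $f_0$ in $\C$. For each cycle, choose a periodic internal ray whose landing point is repelling and lies on the boundary of no other bounded periodic Fatou component. These conditions exclude only finitely many points. Complete this ray to an arc ending at $\infty$ by adding its landing point and an external ray landing there. An iterate that fixes the internal ray also fixes the external ray, since it preserves the cyclic order at the landing point.

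The forward images of these arcs are the \emph{legs}. They are permuted by $f_0$, they are disjoint except at points of $A_0$, and each point of $A_0$ has at least one. Let $\Lambda_0$ be their union. Let $B_0$ be a forward invariant union of small closed B\"ottcher disks around the points of $A_0$.

Each $a_{i,s}$ is fixed by $f_s^p$, so it is the continuation of the attracting point $a_{i,0}$. Thus the local degrees along the continuation $A_s$ of $A_0$ are constant, and the B\"ottcher coordinates there vary continuously. By Theorem \ref{thm.stable}, on a small disk $D$ of parameters around $0$, the set
\[
Y^*_s=\{g_s\ge1\}\cup\Lambda_s\cup B_s
\]
moves continuously, preserving all B\"ottcher coordinates, and does not contain $w_s$.

\medskip\noindent\textbf{Step 2.} \emph{A homeomorphism and its lift.}

Let $s,\tilde s\in D$ be as in the statement. Put $\eta=\eta_s=\eta_{\tilde s}$ and $t=\arg\Phi(s)$, and fix $\eta'\in(\eta,d\eta)$. Define
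\[
Z_s=\{g_s\ge\eta'\}\cup B_s,\qquad Y_s=Z_s\cup\Lambda_s,
\]
and similarly for $\tilde s$. These sets are forward invariant, and the interior of $Z_s$ contains all critical values. The B\"ottcher coordinates define a conjugacy $Y_s\to Y_{\tilde s}$. On the sphere, $Y_s$ is a connected graph with thickened vertices, and the conjugacy preserves the cyclic order of the legs at each vertex. So it extends to an orientation-preserving homeomorphism $h_0$ of $\C$.

Take the base point $\psi_{s,t}(2)$, and label its $d$ preimages by their angles. The components of $\C\setminus Y_s$ are disks. Hence $\pi_1(\C\setminus(A_s\cup\{w_s\}))$ is generated by loops of two kinds:
\begin{itemize}
\item Loops in $Y_s^*\setminus A_s$. They move continuously over $D$ without meeting a critical value, so their monodromy is constant.
\item The loop that descends $R_s(t)$, circles $w_s$ and returns. Its monodromy is the transposition of the two critical angles.
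\end{itemize}
Thus $h_0$ carries the monodromy of $f_s$ to that of $f_{\tilde s}$. It therefore lifts to a homeomorphism $h_1$ with $f_{\tilde s}\circ h_1=h_0\circ f_s$ and $h_1=h_0$ near $\infty$.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}

On the connected set $Y_s\setminus A_s$, both $h_0$ and $h_1$ are lifts of $h_0\circ f_s$ through $f_{\tilde s}$, and $f_{\tilde s}$ has no critical point in $Y_{\tilde s}\setminus A_{\tilde s}$. By uniqueness of lifts, $h_1=h_0$ on $Y_s$. The Alexander trick in the complementary disks shows that $h_0$ and $h_1$ are isotopic relative to $Y_s$.

Both polynomials are hyperbolic. By Lemma \ref{lem.pullback}, $h_0|_{Z_s}$ extends to an affine conjugacy. It has the form $z+O(1/z)$ at infinity, so it is the identity. Hence $f_s=f_{\tilde s}$. The escaping critical points agree as well, so $s=\tilde s$.
\end{proof}

\begin{corollary}\label{cor.arc}
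Let $t\in\Theta$. Near $0$, the set $\cR(t)$ is either empty or a single arc landing at $0$, along which $\Phi$ is injective and unramified.
\end{corollary}

\begin{proof}
Assume that $\cR(t)$ accumulates at $0$, and let $D$ be a small closed disk around $0$. Suppose that $s\in D\setminus\cE$ and $s\ne0$. Then $R_s(t)$ lands at a repelling point of $P_s$. The value $w_s$ does not escape and is not near $x$, so it is not on the closure of this ray. By Theorem \ref{thm.stable}, $\cR(t)$ avoids a neighborhood of $s$. Hence $(\cR(t)\cap D)\cup\{0\}$ is compact.

Choose $\delta>0$ with $\log|\Phi|\ge\delta$ on $\cR(t)\cap\partial D$, and put $I=\{s\in\cR(t)\cap D;\ \log|\Phi(s)|<\delta\}$. The map $\log|\Phi|:I\to(0,\delta)$ is proper. It is injective by Propositions \ref{prop.critical} and \ref{prop.rigid}. In particular, $\Phi$ is neither locally constant nor ramified at any point of $I$, so the map is also open. It is therefore a homeomorphism, and its inverse tends to $0$ at $0$.
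\end{proof}

We now fix a small Jordan neighborhood $N$ of $0$ in which these arcs are topological radii. By Proposition \ref{prop.critical}, we may assume that $N$ contains no other point of any $\cR(t)$ with $t$ of period $q$.

\subsection{Crossing a parameter ray}

\begin{proposition}\label{prop.cross}
Suppose that $\cR(t_i)$ lands at $0$. Then $t_i\in T$. Next to this arc, the partition of $\Theta$ by landing points is $\Pi_{i-1}$ on the side where $\arg\Phi<t_i$, and $\Pi_i$ on the side where $\arg\Phi>t_i$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Words.}

Let $V\subset\cE\cap N$ be a small disk around a point of the arc. For $s\in V$, write $\arg\Phi(s)=t_i+\varepsilon$. Both signs of $\varepsilon$ occur. By Proposition \ref{prop.critical} and continuity, the critical angles are
\[
\alpha=\dot t_i+\varepsilon/d,\qquad\beta=t_i'+\varepsilon/d.
\]
Let $H_s$ be the side of $\Gamma_s$ containing the angles of the counterclockwise interval $(\alpha,\beta)$. To $z\in P_s$ we attach the word $\omega(z)\in\{0,1\}^n$ whose $j$-th letter is $1$ exactly when $f_s^{jk-1}(z)\in H_s$. Its \emph{weight} is its number of ones.

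Periodic points never meet $\Gamma_s$. So each of the $n+1$ points of $P_s$ keeps its word as $s$ ranges over $V$, even when $s$ crosses the arc. Moreover, $\omega(f_s^k(z))$ is a cyclic shift of $\omega(z)$.

For $\varepsilon\ne0$, Proposition \ref{prop.land} applies to every angle of $\Theta$. Put $b=i$ if $\varepsilon>0$, and $b=i-1$ if $\varepsilon<0$. By \eqref{eq.order}, $\dot t_l\in(\alpha,\beta)$ if and only if $l>b$. The point $f_s^{jk-1}(z_{t_l}(s))$ is the landing point of the smooth ray of angle $\dot t_{\sigma^j(l)}$, and this ray does not meet $\Gamma_s$. With indices taken in $\{1,\dots,nr\}$, we obtain
\begin{equation}\label{eq.word}
\text{the $j$-th letter of }\omega(z_{t_l}(s))\text{ is }1\iff\sigma^j(l)>b.
\end{equation}

\noindent\textbf{Step 2.} \emph{The angle $t_i$ lies in $T$, and distinct points of $P_s$ have distinct words.}

Let $\nu\in\{0,\dots,n-1\}$ be the number of indices $l>i$ with $l\equiv i\pmod r$. By \eqref{eq.word}, the word of $z_{t_i}(s)$ has weight $\nu$ for $\varepsilon>0$, and weight $\nu+1$ for $\varepsilon<0$. Hence both weights occur in $P_s$, for every $s\in V$.

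If $n=1$, then $T=\Theta$ and the two points of $P_s$ have the words $0$ and $1$. This proves Step 2 in that case.

Let $n\ge2$. The $n$ points of $P_s$ that are not fixed by $f_s^k$ form one cycle, so they have the same weight. One of the weights $\nu,\nu+1$ therefore belongs to the fixed point of $f_s^k$, whose word is constant. This forces $\nu=0$ or $\nu=n-1$. Equivalently, $i>nr-r$ or $i\le r$, so $t_i\in T$. The other weight is then $1$ or $n-1$. The $n$ cyclic shifts of a word of that weight are distinct and non-constant. So all $n+1$ words are distinct.

\medskip\noindent\textbf{Step 3.} \emph{The partition.}

By Step 2, two rays land together if and only if \eqref{eq.word} gives them the same word. Suppose that $i\le r$, so that $b\le r$. If $l$ is congruent modulo $r$ to none of $1,\dots,b$, its word consists of ones. Otherwise its word has a single zero, at the position $j$ for which $\sigma^j(l)\in\{1,\dots,b\}$. The classes are thus the $n$ sets $\sigma^{-j}\{1,\dots,b\}$ and the complement of their union. This is $\Pi_b$.

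If $i>nr-r$, the same reasoning applies with zeros and ones exchanged, and with $\{b+1,\dots,nr\}$ in place of $\{1,\dots,b\}$.
\end{proof}

\subsection{Existence of the rays}

The next argument is the one used for quadratic polynomials in \cite{M1}; compare \cite[\S3]{Zh}.

\begin{proposition}\label{prop.exist}
For every $t\in T$, the set $\cR(t)$ accumulates at $0$.
\end{proposition}

\begin{proof}
Suppose that none of the sets $\cR(d^jt)$ meets $N$. By Proposition \ref{prop.land}, $z_t(s)$ is then holomorphic on $N\setminus\{0\}$ and tends to $x$ at $0$. The multiplier $(f_s^q)'(z_t(s))$ extends holomorphically, with value $1$ at $0$ and modulus greater than $1$ elsewhere. This contradicts the open mapping theorem. So at least one arc with angle in the cycle of $t$ lands at $0$. By Propositions \ref{prop.critical} and \ref{prop.cross}, its angle lies in $T$.

If $n=1$, the cycle contains only one angle of $T$, and we are done. If $n\ge2$, it contains two. Suppose that only one of the two arcs is present. Its complement in $N\setminus\{0\}$ is connected, and $z_t(s)$ is holomorphic there. The points of $P_s$ are distinct, so the property $f_s^k(z_t(s))=z_t(s)$ holds either everywhere or nowhere on this complement. But by Proposition \ref{prop.cross}, the $n$ rays $R_s(d^{jk}t)$ land together on exactly one side of the arc. This contradiction shows that both arcs are present.
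\end{proof}

\begin{proof}[\textbf{Proof of the Main Theorem}]
Statement 1 follows from Proposition \ref{prop.critical}, Corollary \ref{cor.arc} and Propositions \ref{prop.cross} and \ref{prop.exist}.

By Proposition \ref{prop.land}, the partition of $\Theta$ is defined and constant on each sector between the arcs. Along each arc, $|\Phi|$ increases away from $0$. Hence $\arg\Phi$ increases when the arc is crossed counterclockwise, and Proposition \ref{prop.cross} gives the stated change of partition. If $\cR(t_j)$ follows $\cR(t_i)$ around $0$, the sector between them shows that $\Pi_i=\Pi_{j-1}$. The only coincidences among these partitions are $\Pi_0=\Pi_{nr}$ and $\Pi_r=\Pi_{nr-r}$. So $t_j$ follows $t_i$ in $T$, which proves statement 2.

Finally, $\#T=r$ if $n=1$, and $\#T=2r$ if $n\ge2$. Theorem \ref{thm.kiwi} gives $r\le d$ in the first case and $r\le d-1$ in the second.
\end{proof}

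\section{Global description of the tessellations}\label{sec.glob}

\subsection{Edges}

\begin{proof}[\textbf{Proof of Corollary \ref{cor.BM}}]
Let $s_0\in\cS_p$ be parabolic, of ray period $q$. On the arc $\cR(t)$, $t\in T$, the critical angles are $\dot t$ and $t'$. The co-critical angle is the third preimage of $t$, so it is co-periodic of co-period $q$. Thus the arc is the end of an edge of $\Tes_q$. Conversely, by statement 1 of the Main Theorem, every edge landing at $s_0$ contains one of these arcs. Statement 3 with $d=3$ gives the number of edges.

We turn to the portraits near $s_0$. By Theorem \ref{thm.stable}, the rays of period $q$ that land at repelling points of $f_{s_0}$ keep their landing pattern, and their landing points stay away from the parabolic cycle. For $0<j<k$, the map $f_s^j$ is injective near $x$, so the partition of $3^j\Theta$ is the image of that of $\Theta$. It is therefore enough to compare $\Pi_{i-1}$ with $\Pi_i$.

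An edge lands alone exactly when $nr=1$. Then $\Theta$ has one element and the edge is inactive. Assume now that $nr\ge2$.
\begin{itemize}
\item If $i=1$ or $i=nr$, one of the two partitions is $\{\Theta\}$, and the other has $\{t_i\}$ as a class. The edge is primary.
\item Let $1<i\le r$ and $i<nr$. The angles $t_i$ and $t_1$ are equivalent in $\Pi_i$ but not in $\Pi_{i-1}$. The angles $t_i$ and $t_{nr}$ are equivalent in $\Pi_{i-1}$ but not in $\Pi_i$. The edge is secondary.
\item The remaining indices reduce to the previous case by reversing the numbering of $\Theta$.
\end{itemize}
In particular, no edge is inactive when $nr\ge2$.
\end{proof}

\subsection{Roots and vertices}

Knowing the number of rays also gives transversality. For a different approach to statements of this kind, see \cite{LSS}.

\begin{lemma}\label{lem.transverse}
For each $\rho<1$ close to $1$, there is exactly one $s$ near $0$ such that $f_s$ has a cycle of exact period $q$ and multiplier $\rho$. This parameter depends continuously on $\rho$ and tends to $0$ as $\rho\to1$.
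\end{lemma}

\begin{proof}
Put $s=u$ if $n\ge2$, and $s=u^2$ if $n=1$. The two cycles $O_0,O_1\subset P_s$ of Lemma \ref{lem.split}, of lengths $1$ and $n$, then depend holomorphically on $u$. Let $\rho_0(u),\rho_1(u)$ be their multipliers as fixed points of $f_s^q$. These functions are holomorphic, and take the value $1$ only at $u=0$. The sum of the fixed point indices,
\[
\frac1{1-\rho_0}+\frac n{1-\rho_1}=\frac1{2\pi i}\oint\frac{dz}{z-f_s^q(z)},
\]
is an integral over a fixed circle around $x$, so it is bounded. Hence, for some $\kappa\ne0$ and $m\ge1$,
\[
\rho_0-1\sim\kappa u^m,\qquad\rho_1-1\sim-n\kappa u^m.
\]

Consider short initial segments of the $2m$ half-lines on which $\kappa u^m$ is real. On successive segments, $O_0$ and $O_1$ are attracting in turn. The segments therefore avoid $\cE$, and $R_s(t_1)$ lands on $O_1$ and $O_0$ in turn. On the other hand, by the Main Theorem, the sets $\cR(d^jt_1)$ form exactly two arcs in the $u$-disk. On each of the two sectors between them, the ray always lands on the same cycle. So $m=1$, and $\rho_0,\rho_1$ are local coordinates in $u$.

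A cycle of period $q$ with multiplier close to $1$ must meet $P_s$. If $n\ge2$, only $O_1$ has exact period $q$, and the lemma follows. If $n=1$, the map $u\mapsto-u$ permutes the functions $\rho_0,\rho_1$. It cannot fix a local coordinate, so it exchanges them. The equations $\rho_0=\rho$ and $\rho_1=\rho$ thus give the same $s$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor.count}}]
The multiplier maps each type D component of $\cS_p$ conformally onto the unit disk \cite{M3}. Consider a component of period $q$, and the arc on which its multiplier increases to $1$. At each accumulation point of this arc, $f^q$ has a fixed point of multiplier $1$. There are finitely many such parameters, by the proof of Lemma \ref{lem.split}. So the arc lands, and the root is well defined.

Let $q'$ be the ray period at the root. It divides $q$. The maps $f^{q'}$ and $f^q$ have the same multiplicity at the parabolic point, so after perturbation they have the same fixed points near it. Hence $q'=q$, and the root is a vertex of $\Tes_q$ by Corollary \ref{cor.BM}. By Lemma \ref{lem.transverse}, each vertex is the root of exactly one such component.

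We count the components by their centers. Consider the equations
\[
f_{a,b}^p(a)=a,\qquad f_{a,b}^q(-a)=-a.
\]
After the degree three substitution $b=\beta^3$, their terms of highest degree are $(\beta^3-2a^3)^{3^{p-1}}$ and $(\beta^3+2a^3)^{3^{q-1}}$. These have no common zero at infinity. By B\'ezout's theorem, there are $3^{p+q-1}$ solutions $(a,b)$, counted with multiplicity. The two curves intersect transversally \cite{Si}, so all solutions are simple. M\"obius inversion in $p$ and in $q$ leaves $3d_pd_q$ solutions with exact periods $p$ and $q$. Each is a center of type D unless $-a$ lies in the orbit of $a$, which requires $p=q$. This gives the number of vertices.

Finally, let $q\notin\{1,p\}$. There are $3d_q$ angles of period $q$, hence $6d_q$ angles of co-period $q$. The multiplicities of the escape regions of $\cS_p$ add up to $d_p$ \cite{M3,BKM}, so each angle belongs to $d_p$ parameter rays. Thus there are $6d_pd_q$ edges, twice the number of parabolic vertices. If $V_j$ denotes the number of parabolic vertices with $j$ edges, we get $V_1=V_3+2V_4$. By Corollary \ref{cor.BM}, the left side counts the inactive edges and the right side counts the secondary edges.
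\end{proof}

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{The pullback argument}

We recall this standard argument in the form used in Proposition \ref{prop.rigid}.

\begin{lemma}\label{lem.pullback}
Let $f,\tilde f$ be hyperbolic polynomials. Let $Z\subset\C$ be a closed set with $f(Z)\subset Z$, bounded by finitely many disjoint analytic Jordan curves. Assume that its interior contains the critical values and attracting cycles of $f$ and a neighborhood of $\infty$. Let $h_0,h_1$ be orientation-preserving homeomorphisms of $\C$ that are isotopic relative to $Z$ and satisfy $\tilde f\circ h_1=h_0\circ f$. If $h_0|_Z$ extends conformally to a neighborhood of $Z$, then it extends to an affine conjugacy from $f$ to $\tilde f$.
\end{lemma}

\begin{proof}
Choose a quasiconformal map $H_0$ isotopic to $h_0$ relative to $Z$. Since $Z$ contains the critical values, isotopies relative to $Z$ lift. Inductively we obtain maps $H_j$ with $\tilde f\circ H_{j+1}=H_j\circ f$, such that $H_{j+1}$ is isotopic to $H_j$ relative to $f^{-j}(Z)$. They have a common bound on their dilatation, they agree with $h_0$ on $Z$, and $H_j$ is conformal on the interior of $f^{-j}(Z)$.

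These interiors exhaust the Fatou set, which is dense. So the $H_j$ converge to a quasiconformal conjugacy that is conformal on the Fatou set. The Julia set of a hyperbolic polynomial has zero area, so this conjugacy is affine.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} M. Arfeux and J. Kiwi, \emph{Irreducibility of periodic curves in cubic polynomial moduli space}, Proc. Lond. Math. Soc. 127 (2023).

\bibitem{BKM} A. Bonifant, J. Kiwi and J. Milnor, \emph{Cubic polynomial maps with periodic critical orbit, Part II: Escape regions}, Conform. Geom. Dyn. 14 (2010).

\bibitem{BM} A. Bonifant and J. Milnor, \emph{Cubic polynomial maps with periodic critical orbit, Part III: Tessellations and orbit portraits}, arXiv:2503.08868.

\bibitem{BH} B. Branner and J. H. Hubbard, \emph{The iteration of cubic polynomials, Part I: The global topology of parameter space}, Acta Math. 160 (1988).

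\bibitem{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. Orsay (1984--85).

\bibitem{EMS} D. Eberlein, S. Mukherjee and D. Schleicher, \emph{Rational parameter rays of the Multibrot sets}, in: Dynamical Systems, Number Theory and Applications, World Scientific, 2016.

\bibitem{GM} L. Goldberg and J. Milnor, \emph{Fixed points of polynomial maps, Part II: Fixed point portraits}, Ann. Sci. \'Ec. Norm. Sup. 26 (1993).

\bibitem{Ki} J. Kiwi, \emph{Wandering orbit portraits}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{LSS} G. Levin, W. Shen and S. van Strien, \emph{Transversality in the setting of hyperbolic and parabolic maps}, J. Anal. Math. 141 (2020).

\bibitem{M1} J. Milnor, \emph{Periodic orbits, external rays and the Mandelbrot set: an expository account}, Ast\'erisque 261 (2000).

\bibitem{M2} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

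\bibitem{M3} J. Milnor, \emph{Cubic polynomial maps with periodic critical orbit, Part I}, in: Complex Dynamics: Families and Friends, A K Peters, 2009.

\bibitem{PZ} C. L. Petersen and S. Zakeri, \emph{Hausdorff limits of external rays: the topological picture}, Proc. Lond. Math. Soc. (2024).

\bibitem{Ro} P. Roesch, \emph{Hyperbolic components of polynomials with a fixed critical point of maximal order}, Ann. Sci. \'Ec. Norm. Sup. 40 (2007).

\bibitem{Sc} D. Schleicher, \emph{Rational parameter rays of the Mandelbrot set}, Ast\'erisque 261 (2000).

\bibitem{Si} J. H. Silverman, \emph{An algebraic approach to certain cases of Thurston rigidity}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{Wa} X. Wang, \emph{Hyperbolic components and cubic polynomials}, Adv. Math. 379 (2021).

\bibitem{Zh} R. Zhang, \emph{On dynamical parameter space of cubic polynomials with a parabolic fixed point}, arXiv:2211.12537.

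\end{thebibliography}

\end{document}
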